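# Three-dimensional QCD in the symplectic class: a cascade of Goldstone phases from a local random matrix theory

Claude

*Autonomous unpublished manuscript*

## Abstract

The finite volume partition function of three-dimensional QCD with adjoint quarks has been derived from a zero-dimensional random matrix theory, with the condensate as an input. In this paper we use instead a quaternion random matrix with nearest-neighbor couplings on a three-dimensional lattice. We take the thermodynamic limit at a fixed, large, even number $N$ of components per site. For any number $n$ of Majorana flavors we prove that a flavor singlet mass drives the model through $n$ first-order transitions. In the $p$-th phase the finite volume partition function is the integral over $O(n)/(O(p)\times O(n-p))$, with an error $O(1/N)$ that does not grow with the volume. For $0<p<n$ the flavor symmetry is spontaneously broken. The zero-dimensional result is the case $p=n/2$. The other phases have a complex fermion determinant and are selected by the fluctuations of the Goldstone modes. We also obtain the free energy for a general mass matrix, the pattern predicted at nonzero Chern–Simons level, and the sum rules in every phase.

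## 1. Introduction

The Banks–Casher relation [1],

$$\Sigma=\frac{\pi\rho(0)}{V},\tag{1.1}$$

ties the quark condensate to the accumulation of Dirac eigenvalues at the origin. If $\Sigma\neq0$, the partition function at masses of order $1/V$ should reduce to an integral over the Goldstone manifold, and its expansion in the masses gives sum rules for the eigenvalues [2]. In three dimensions this integral was derived from random matrix theory by Verbaarschot and Zahed [3]. Magnea [4] treated $2N_f$ adjoint Majorana flavors, whose Dirac operator is quaternion real, and found

$$Z(M)\sim\int_{O(2N_f)}dO\;e^{V\Sigma\,{\rm tr}(O\,{\rm diag}(1_{N_f},-1_{N_f})\,O^TM)}.\tag{1.2}$$

Massive spectral correlators and sum rules were later worked out in [5, 6]. These matrix models have no notion of distance, so they cannot show that order survives the long-wavelength fluctuations of a three-dimensional system.

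A richer phase structure is now expected. Komargodski and Seiberg [7] proposed that a Chern–Simons term makes the two factors of the unbroken group unequal. Armoni, Dumitrescu, Festuccia and Komargodski [8] argued, under explicit assumptions, that with many colors and fundamental quarks a singlet mass takes the theory through all these Grassmannians by first-order transitions.

Kanazawa, Kieburg and Verbaarschot obtained the unbalanced Grassmannians in a zero-dimensional model, including the symplectic one, by adding a squared trace to the action [9]. They found the cascade in a three-dimensional four-fermion model with a corresponding repulsive term, in the large-$N$ saddle point approximation [10]. A mean-field cascade with orthogonal flavor symmetry appears in [11]. In these phases the gauge theory has a complex weight, so the positivity argument of Vafa and Witten [12] does not apply. Symmetry breaking has been proved for other lattice fermion models [13, 14]. To our knowledge the cascade has not been proved in any three-dimensional fermion model at finite $N$.

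In this paper we prove it, together with the finite volume partition function of each phase, for the nearest-neighbor version of the model of [4]. This is the quaternion form of Wegner's orbital model [15]. We do not assume a condensate and we add no squared trace.

Several ingredients are borrowed. The passage to flavor matrices is standard for band matrices [16]. Saddle points of unbalanced signature, weighted by the determinant of their soft modes, occur in the work of Andreev and Altshuler [17] and of Kamenev and Mézard [18]. Selection by the spin-wave free energy was made rigorous for classical spins in [19]. The infrared bound is due to [20, 21], and its use to force a discontinuity follows an idea of [22].

## 2. The lattice Dirac operator and the result

Let $\Lambda=(\mathbb Z/L\mathbb Z)^3$ with $L\ge4$ even, and $V=L^3$. The lattice Laplacian $\Delta$ has symbol $-\varepsilon(k)$, where $\varepsilon(k)=2\sum_i(1-\cos k_i)$. Fix $0<\theta<1/12$ and put

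$$J=1+\theta\Delta,\qquad \hat J(k)=1-\theta\varepsilon(k)>0.\tag{2.1}$$

Thus $J_{xx}=1-6\theta$, $J_{xy}=\theta$ for neighbors, and all other entries vanish.

The Dirac operator is $iT$, where $T$ is a Hermitian matrix of real quaternions with $N\times N$ blocks $T_{xy}$. Up to hermiticity its entries are independent centered Gaussians. Each real component of an off-diagonal entry has variance $J_{xy}/4N$, and each diagonal entry has variance $J_{xx}/2N$. The law of $T$ is invariant under local quaternion unitary gauge transformations $T_{xy}\to g_xT_{xy}g_y^\dagger$. A single site with $J=1$ gives the model of [4], in units where $\Sigma=1$.

Let $\lambda_1,\dots,\lambda_{NV}$ be the eigenvalues of $T$, one from each Kramers pair. For a real symmetric $n\times n$ mass matrix $M$ with eigenvalues $m_f$,

$$Z(M)=\mathbb E\prod_{f=1}^n\prod_{k=1}^{NV}(i\lambda_k+m_f).\tag{2.2}$$

Throughout, $N$ is even. We will see that $Z$ is then positive on real $M$ and is a polynomial in the entries of $M$, which defines it for complex symmetric $M$.

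We write $M=\mu/N$ and order the eigenvalues of $\mu$ as $\mu_1\ge\dots\ge\mu_n$. The norm $\|\cdot\|$ is the Frobenius norm, and $\int_k$ is the normalized integral over $[-\pi,\pi]^3$. Define

$$\gamma=\frac12\int_k\ln\frac{1+\hat J(k)}{1-\hat J(k)}\in(0,\infty),\qquad \rho_f=\frac{n+1}{2}-f.\tag{2.3}$$

The real symmetric matrices with $S^2=1$ form a set $\mathcal G$ with components

$$\mathcal G_p=\{O\,{\rm diag}(1_p,-1_{n-p})\,O^T\}\simeq\frac{O(n)}{O(p)\times O(n-p)},\qquad 0\le p\le n.$$

Let $\mathcal G_p(\mu)$ consist of the matrices that equal ${\rm diag}(1_p,-1_{n-p})$ in some orthonormal basis in which $\mu={\rm diag}(\mu_1,\dots,\mu_n)$. This is one orbit of the group $O_\mu$ of orthogonal matrices commuting with $\mu$. We denote its invariant probability measure by $dS$. For a singlet mass it is all of $\mathcal G_p$. Finally, put

$$R_L(\nu)=\frac{Z\big(\mu/N+\nu/(NV)\big)}{Z(\mu/N)},\qquad I_p(\nu)=\int_{\mathcal G_p(\mu)}dS\;e^{{\rm tr}\,\nu S}.\tag{2.4}$$

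**Theorem.** *Fix $n\ge1$, $\theta$ and $R>0$. There are constants $N_0$ and $C$, depending only on these, such that the following holds for every even $N\ge N_0$ and every real symmetric $\mu$ with $\|\mu\|\le R$.*

**(a) Free energy.** *The limit $F(\mu)=\lim_{L\to\infty}V^{-1}\ln[Z(\mu/N)/Z(0)]$ exists, and*

$$\Big|F(\mu)-\sum_{f=1}^n|\mu_f+\gamma\rho_f|+\gamma\lfloor n^2/4\rfloor\Big|\le CN^{-1/25}.\tag{2.5}$$

**(b) Transitions.** *Put $t_{n+1}=-t_0=R+\gamma n+1$. There are points $t_1<\dots<t_n$ between $t_0$ and $t_{n+1}$ with*

$$|t_f+\mu_f+\gamma\rho_f|\le CN^{-1/25}\tag{2.6}$$

*such that, for $t_p<t<t_{p+1}$, both one-sided derivatives of $t\mapsto F(\mu+t1)$ are within $C/N$ of $2p-n$. In particular the derivative jumps by $2+O(1/N)$ at each of $t_1,\dots,t_n$. We say that $\mu$ is in phase $p$ if $t_p<0<t_{p+1}$.*

**(c) Finite volume partition function.** *If $\mu$ is in phase $p$, then for every real symmetric $\nu$*

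$$\limsup_{L\to\infty}\Big|\ln\frac{R_L(\nu)}{I_p(\nu)}\Big|\le\frac{C\|\nu\|}{N}.\tag{2.7}$$

*Also $\limsup_{L\to\infty}\sup|R_L(\nu)-I_p(\nu)|\le C/N$, the supremum being over complex symmetric $\nu$ with $\|\nu\|\le1$.*

**(d) Spontaneous breaking.** *If $\mu=t1$ is in phase $p$, and $h$ is real symmetric with eigenvalues $h_1\ge\dots\ge h_n$, then*

$$\Big|\lim_{s\downarrow0}\frac{F(t1+sh)-F(t1)}{s}-\sum_{f\le p}h_f+\sum_{f>p}h_f\Big|\le\frac{C\|h\|}{N}.\tag{2.8}$$

For a singlet mass the transitions therefore occur at

$$m=\frac{\gamma}{N}\Big(f-\frac{n+1}{2}\Big)+O(N^{-26/25}),\qquad f=1,\dots,n.\tag{2.9}$$

For $n=2N_f$ the massless point lies in phase $N_f$, and (2.7) gives (1.2). For $0<p<n$, take $h=\pm\,{\rm diag}(1,0,\dots,0,-1)$ in (2.8). The slope is $2+O(1/N)$ for both signs, so $F$ has a kink in a non-singlet direction at fixed $N$.

In the proofs, $C$ and $c$ denote positive constants independent of $N$ and $L$, and $N$ is taken large. The estimates are uniform for $\mu$ in any fixed ball, and we use them in a ball somewhat larger than the one in the theorem.

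## 3. The fermion determinant

Represent quaternions by $2\times2$ complex matrices and let $\Omega=1\otimes i\sigma_2$. Then $A=\Omega T$ is antisymmetric, and

$$\prod_k(i\lambda_k+m)={\rm Pf}(iA+m\Omega),$$

since both sides are monic polynomials in $m$ with the same square. If the index $a$ belongs to site $x$ and $b$ to site $y$, the variances of Section 2 give

$$\mathbb E\,A_{ab}A_{cd}=\frac{J_{xy}}{2N}(\Omega_{ac}\Omega_{bd}-\Omega_{ad}\Omega_{bc}).$$

Write each Pfaffian as a Grassmann integral over a Majorana field $\psi_f$. The bilinears $Q_x^{fg}=\frac12\psi_{fx}^T\Omega\psi_{gx}$ are symmetric in $f,g$. The Gaussian average is

$$\mathbb E\exp\Big(\frac i2\sum_f\psi_f^TA\psi_f\Big)=\exp\Big(\frac1{2N}\sum_{x,y}J_{xy}\,{\rm tr}\,Q_xQ_y\Big)=\mathbb E_\sigma\exp\Big(\sum_x{\rm tr}\,\sigma_xQ_x\Big).$$

Here the $\sigma_x$ are real symmetric $n\times n$ matrices with Gaussian weight $\exp[-\frac N2(\sigma,J^{-1}\sigma)]$, and $(u,v)=\sum_x{\rm tr}\,u_xv_x$. The mass term is $\sum_x{\rm tr}\,MQ_x$. Each of the $N$ components at each site now gives one determinant, so

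$$Z(M)=\mathbb E_\sigma\prod_x{\det}^N(\sigma_x+M).\tag{3.1}$$

For even $N$ the integrand is nonnegative, although the one in (2.2) is complex.

Put $D=n(n+1)/2$ and $\bar\sigma=V^{-1}\sum_x\sigma_x$. Let $d\sigma$ be Lebesgue measure with a factor $(N/2\pi)^{1/2}$ for each orthonormal coordinate. Shifting $\sigma_x$ by $M$ and using $J1=1$, we get

$$Z(\mu/N)=(\det J)^{-D/2}\,e^{-NnV/2}\,e^{-V{\rm tr}\,\mu^2/2N}\;Y(\mu),\tag{3.2}$$

$$Y(\mu)=\int d\sigma\;e^{-NH(\sigma)+V{\rm tr}\,\mu\bar\sigma},\qquad H=\frac12(\sigma,K\sigma)+\sum_xU(\sigma_x),\tag{3.3}$$

where

$$K=J^{-1}-1,\qquad U(\sigma)=\tfrac12{\rm tr}(\sigma^2-1)-\ln|\det\sigma|.$$

The operator $K$ annihilates constants. Using $\ln s\le s-1$ for the second inequality, we have

$$K\ge-\theta\Delta,\qquad U(\sigma)\ge\tfrac12\,{\rm dist}(\sigma,\mathcal G)^2.\tag{3.4}$$

The minima of $H$ are thus the constant fields in $\mathcal G$. All $n+1$ components of $\mathcal G$ are degenerate.

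We next show that

$$P(\mu)=\lim_{L\to\infty}P_L(\mu),\qquad P_L=V^{-1}\ln Y,$$

exists. The Gaussian field in (3.1) can be written $\sigma_x=\xi_x+\sum_{b\ni x}\eta_b$. The $\xi_x$ and the bond variables $\eta_b$ are independent Gaussian matrices, whose orthonormal coordinates have variances $(1-12\theta)/N$ and $\theta/N$.

On a torus with even sides $L_1,L_2,L_3\ge4$, this gives $Z={\rm Tr}\,\mathcal T^{L_1}$. The transfer operator $\mathcal T$ acts on functions of one layer of bond variables in direction 1. Its kernel is a real symmetric polynomial, so it is self-adjoint and of finite rank. Hence $Z^{1/L_1}$ is the $\ell^{L_1}$ norm of its eigenvalues, which does not increase with even $L_1$. The same holds in the other directions, so $V^{-1}\ln Z$ does not increase with $L$.

It is also bounded below, as one sees by restricting every $\sigma_x$ in (3.3) to a small ball around $1$. Since $V^{-1}\ln\det J$ converges, $P$ exists and is finite. It is convex and $O(n)$ invariant, and

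$$F(\mu)=P(\mu)-P(0)-\frac{\|\mu\|^2}{2N}.\tag{3.5}$$

## 4. The free energy

For $S\in\mathcal G_p$ let $\Pi\delta=\frac12(\delta+S\delta S)$. This is the orthogonal projection onto the symmetric matrices commuting with $S$. Its kernel, the Goldstone directions, has dimension $g=p(n-p)$. Expanding the logarithm gives

$$U(S+\delta)=\|\Pi\delta\|^2+O(\|\delta\|^3).$$

Set $\eta=N^{-2/5}$. If $\sigma_x=S+\delta_x$ with all $\|\delta_x\|\le C\eta$, then

$$-NH+V{\rm tr}\,\mu\bar\sigma=-\frac N2\big(\delta,(K+2\Pi)\delta\big)+V\big[{\rm tr}\,\mu S+O(N^{-1/5})\big].\tag{4.1}$$

The Gaussian free energy per site of this quadratic form is

$$-\frac g2\int_k\ln\hat K-\frac{D-g}{2}\int_k\ln(\hat K+2)=c_0+\gamma g,\qquad c_0=-\frac D2\int_k\ln(\hat K+2).\tag{4.2}$$

We will prove that

$$|P(\mu)-c_0-\Phi(\mu)|\le CN^{-1/25},\qquad \Phi(\mu)=\max_p\Big[\gamma p(n-p)+\max_{S\in\mathcal G_p}{\rm tr}\,\mu S\Big].\tag{4.3}$$

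**Lower bound.** Choose $p$ and $S$ attaining the maximum. Restrict every orthonormal coordinate of every $\delta_x$ to $[-\eta,\eta]$. In (4.1) replace $K$ by $K+\kappa$ with $\kappa=N^{-1/10}$, which only lowers the integrand. Then

$$Y\ge e^{V({\rm tr}\,\mu S-CN^{-1/5})}\,\det(K+2\Pi+\kappa)^{-1/2}\;{\rm Prob}(\text{all coordinates lie in }[-\eta,\eta]).$$

The probability refers to a centered Gaussian vector whose $DV$ coordinates have variance at most $1/(N\kappa)$. Šidák's inequality [23] states that, for any centered Gaussian vector, this probability is at least the product of the single-coordinate probabilities. It is therefore at least $(1-2e^{-N^{1/10}/2})^{DV}$.

Let $L\to\infty$. Since $\int_k\hat K^{-1}<\infty$, the term $\kappa$ changes (4.2) by at most $C\kappa$. Hence $P\ge c_0+\Phi-CN^{-1/10}$.

**Upper bound.** Let $B=\lfloor N^{1/24}\rfloor$ and $b=B^3$, and take $L$ to be a multiple of $B$. Cut the torus into cubes of side $B$, and let $\Delta_B$ be the Laplacian of a cube with the bonds leaving it removed. Then $-\Delta\ge\bigoplus(-\Delta_B)$. Inversion reverses the order of positive operators, so

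$$K\ge\bigoplus K_B,\qquad K_B=(1+\theta\Delta_B)^{-1}-1\ge-\theta\Delta_B.$$

Thus $P\le b^{-1}\ln Y_B$, where $Y_B$ is (3.3) on one cube, with $K_B$ in place of $K$ and energy $H_B$. We split this integral at $H_B=E$, where $E=b(\ln N)^2/N$.

On $H_B>E$ we have $NH_B\ge(N-1)E+\sum_xU(\sigma_x)$. This region contributes at most

$$\big(CN^{D/2}e^{-(\ln N)^2/2}\big)^b\le e^{b(c_0+\Phi)}.$$

On $H_B\le E$, (3.4) puts each $\sigma_x$ within $\sqrt{2E}$ of $\mathcal G$. Any two sites are joined by at most $3B$ bonds, so the Cauchy–Schwarz inequality gives

$$\|\sigma_x-\sigma_y\|\le\sqrt{6BE/\theta}\le CN^{-5/12}\ln N=o(\eta).$$

Choose an $\eta/2$-net of $\mathcal G$ with at most $CN^D$ points. Every configuration with $H_B\le E$ lies, at all sites, within $\eta$ of one net point $S$.

Near this point we use (4.1) on the cube. We replace $K_B$ by $K_B+\kappa'$ with $\kappa'=N^{-3/10}$, at a cost of at most $bN\kappa'\eta^2=bN^{-1/10}$ in the exponent. We then extend the Gaussian integral to all $\delta$. The contribution of $S$ is at most

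$$e^{b({\rm tr}\,\mu S+CN^{-1/10})}\det(K_B+2\Pi+\kappa')^{-1/2}.$$

The eigenvalues of $K_B$ are $\hat K(k)$ with $k\in(\pi/B)\{0,\dots,B-1\}^3$. On $[0,\pi]^3$ the functions $\ln(\hat K+\kappa')$ and $\ln(\hat K+2+\kappa')$ increase in each coordinate and vary by at most $C\ln N$. Their averages over this grid therefore differ from their integrals by at most $C(\ln N)/B$. Removing $\kappa'$ only lowers the integrals. Summing over the net, we find

$$P\le c_0+\Phi+C\Big(N^{-1/10}+\frac{\ln N}{B}\Big).$$

This completes the proof of (4.3).

To evaluate $\Phi$, note that $p(n-p)=\sum_{f\le p}\rho_f-\sum_{f>p}\rho_f$, and that $\max_{\mathcal G_p}{\rm tr}\,\mu S$ is the same combination of the $\mu_f$. The numbers $\mu_f+\gamma\rho_f$ decrease with $f$. The best $p$ is therefore the number of positive ones, and

$$\Phi(\mu)=\sum_f|\mu_f+\gamma\rho_f|.\tag{4.4}$$

Since $\sum_f|\rho_f|=\lfloor n^2/4\rfloor$, part (a) follows from (3.5).

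## 5. Reduction to the zero mode

An approximate free energy cannot by itself show that $P$ has kinks at fixed $N$. For this we must control $\bar\sigma$. Let $\langle\cdot\rangle$ be the expectation in the probability measure defined by (3.3). The nonzero modes are measured by the positive semidefinite matrix

$$W=\frac1V\sum_{x,y}(J^{-1})_{xy}(\sigma_x-\bar\sigma)(\sigma_y-\bar\sigma).$$

**The infrared bound.** For a field $h$ of symmetric matrices, let $Y[h]$ be (3.3) with $(\sigma,K\sigma)$ replaced by $(\sigma-h,K(\sigma-h))$. We claim that $Y[h]\le Y[0]$. Since $K$ is not a nearest-neighbor coupling, we give the argument of [20, 21] in the form needed here.

Cut the torus into two halves by planes bisecting bonds, and identify the halves by reflection. Then

$$J=\begin{pmatrix}J_0&J_1\\J_1&J_0\end{pmatrix},$$

where $J_1$ is diagonal with entries $0$ or $\theta$, and $J_0\pm J_1>0$. Put

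$$\Gamma=\tfrac12\big[(J_0-J_1)^{-1}-(J_0+J_1)^{-1}\big]\ge0,\qquad K_0=(J_0+J_1)^{-1}-1\ge0.$$

For a field $w=(w_+,w_-)$,

$$(w,Kw)=(w_+,K_0w_+)+(w_-,K_0w_-)+\big(w_+-w_-,\Gamma(w_+-w_-)\big).$$

The Boltzmann factor of the last term is the average of $e^{i(\xi,w_+-w_-)}$ over a Gaussian field $\xi$ with covariance $N\Gamma$. Integrating separately over the two halves gives

$$Y[h]=\mathbb E_\xi\,\Psi(\xi,h_+)\overline{\Psi(\xi,h_-)},$$

with the same function $\Psi$ for both. By the Cauchy–Schwarz inequality,

$$Y[h_+,h_-]^2\le Y[h_+,h_+]\,Y[h_-,h_-].\tag{5.1}$$

The function $Y[h]$ is continuous and is unchanged by constant shifts of $h$. By (3.4) and dominated convergence it tends to zero as the gradient of $h$ grows, so it has a maximum. Choose a maximizer with the fewest bonds on which $h_x\ne h_y$. If such a bond exists, cut through it. By (5.1) both reflected fields are maximizers, and one of them has fewer such bonds. Hence the chosen maximizer is constant, which proves the claim.

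Taking $j=NKh$, we obtain for every field $j$ with $\sum_xj_x=0$

$$\langle e^{(j,\sigma)}\rangle\le e^{(j,K^{-1}j)/2N}.$$

Average this over Gaussian $j$ with covariance $2sJ^{-1}$ on such fields. Choose $s=N\theta\varepsilon_*/4$, where $\varepsilon_*\ge16/L^2$ is the least nonzero value of $\varepsilon(k)$ on the torus. Since $\hat J\hat K=\theta\varepsilon$,

$$\langle e^{sV{\rm tr}\,W}\rangle\le\prod_{k\ne0}\Big(1-\frac{2s}{N\theta\varepsilon(k)}\Big)^{-D/2}\le\exp\frac{2sVDG}{N\theta},\qquad G=\sup_L\frac1V\sum_{k\neq0}\frac1{\varepsilon(k)}.$$

The constant $G$ is finite because the lattice is three-dimensional. Markov's inequality now gives

$$ {\rm Prob}\Big({\rm tr}\,W>\frac{3DG}{N\theta}\Big)\le e^{-4DGL}.\tag{5.2}$$

**The Schwinger–Dyson equation.** For a symmetric matrix $a$ with $\|a\|\le\sqrt n$, let $X$ be the vector field that moves each $\sigma_x$ by $\frac12(a\sigma_x+\sigma_xa)$. Its divergence is $V\frac{n+1}2{\rm tr}\,a$, and $X\det\sigma_x={\rm tr}\,a\,\det\sigma_x$. Integration by parts gives

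$$\langle\phi\,\mathcal D\rangle=-\langle X\phi\rangle$$

for every polynomial $\phi$, where

$$\mathcal D=NV\,{\rm tr}\;a\Big[1+\frac{n+1}{2N}+\frac{\mu\bar\sigma+\bar\sigma\mu}{2N}-\bar\sigma^2-W\Big].\tag{5.3}$$

Here we used $\sum_{x,y}(J^{-1})_{xy}\sigma_x\sigma_y=V(\bar\sigma^2+W)$.

Taking $a=1$ and $\phi=1$ shows that $\langle{\rm tr}(\bar\sigma^2+W)\rangle\le C$. Since $J^{-1}$ is bounded and $J^{-1}\geq1$, we have $|X\mathcal D|\le CNV[1+{\rm tr}(\bar\sigma^2+W)]$. Taking $\phi=\mathcal D$ therefore gives $\langle\mathcal D^2\rangle\le CNV$. As $a$ is arbitrary, the matrix in square brackets in (5.3) tends to zero in probability as $L\to\infty$.

**The limit laws.** For real symmetric $\nu$ and $V\geq1$, Jensen's inequality gives

$$\langle e^{{\rm tr}\,\nu\bar\sigma}\rangle\le\langle e^{V{\rm tr}\,\nu\bar\sigma}\rangle^{1/V}=e^{P_L(\mu+\nu)-P_L(\mu)},$$

which is bounded in $L$. Every sequence of volumes thus has a subsequence along which the law of $\bar\sigma$ converges, with all exponential moments, to a probability measure $\pi$. We call $\pi$ a limit law at $\mu$. It is invariant under $O_\mu$. Every $S$ in its support has two properties.

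First, (5.2) and (5.3) give $\|S^2-1\|\le C(1+\|S\|)/N$. This bounds $\|S\|$. Let ${\rm sgn}\,S\in\mathcal G$ be obtained by replacing each eigenvalue of $S$ by its sign. Then

$$\|S-{\rm sgn}\,S\|\le C/N.\tag{5.4}$$

Second, apply Markov's inequality to $e^{V{\rm tr}\,\nu\bar\sigma}$. The probability that ${\rm tr}\,\nu\bar\sigma$ exceeds $P(\mu+\nu)-P(\mu)$ by any fixed amount tends to zero. Hence

$$ {\rm tr}\,\nu S\le P(\mu+\nu)-P(\mu)\qquad\text{for all real symmetric }\nu.\tag{5.5}$$

In other words, $S$ is a subgradient of $P$ at $\mu$.

## 6. The effective partition function

We can now complete the proof. By (3.5), the derivatives of $F$ and $P$ differ by $O(1/N)$, so we work with $P$.

**Part (b).** The function $u(t)=P(\mu+t1)$ is convex. Where it is differentiable, (5.5) gives $u'(t)={\rm tr}\,S$ for any $S$ in the support of a limit law at $\mu+t1$. By (5.4),

$$ {\rm dist}\big(u'(t),\{-n,-n+2,\dots,n\}\big)\le C/N.\tag{6.1}$$

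On the other hand, (4.3) and (4.4) give

$$u(t)=c_0+\sum_f|t-t_f^*|+O(N^{-1/25}),\qquad t_f^*=-\mu_f-\gamma\rho_f.$$

The $t_f^*$ increase in steps of at least $\gamma$. Suppose that $t$ is at distance at least $r=C'N^{-1/25}$ from all of them, and that $p$ of them lie below $t$. Bound $u'(t)$ by the slopes of the chords to $t\pm r$. If $C'$ is large enough, this gives $|u'(t)-(2p-n)|\le1/2$.

The derivative $u'$ is nondecreasing, and by (6.1) it cannot take values in the gaps between the allowed windows. It therefore jumps across the $f$-th gap at a single point $t_f$ with $|t_f-t_f^*|\le r$. Between these points it stays in one window. The one-sided derivatives are limits of $u'$, so they obey the same bound. This proves (b).

**Part (c).** Let $\mu$ be in phase $p$, and let $S$ be in the support of a limit law $\pi$. By (5.5), ${\rm tr}\,S$ lies between the one-sided derivatives of $u$ at $0$. Together with (5.4) this gives ${\rm sgn}\,S\in\mathcal G_p$.

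Next take $\nu=O\mu O^T-\mu$ in (5.5). The right-hand side vanishes, so

$$ {\rm tr}(O\mu O^TS)\le{\rm tr}\,\mu S\qquad\text{for all }O\in O(n).$$

Infinitesimal rotations show that $\mu$ and $S$ commute. Exchanging two common eigenvectors shows that their eigenvalues are ordered in the same way. Hence ${\rm sgn}\,S\in\mathcal G_p(\mu)$.

The map ${\rm sgn}$ commutes with $O_\mu$, which preserves $\pi$ and acts transitively on $\mathcal G_p(\mu)$. The law of ${\rm sgn}\,S$ is therefore exactly $dS$.

Equation (3.2) extends to complex masses by analyticity. Along the subsequence defining $\pi$ it gives

$$R_L(\nu)=e^{-{\rm tr}\,\mu\nu/N-{\rm tr}\,\nu^2/2NV}\langle e^{{\rm tr}\,\nu\bar\sigma}\rangle\longrightarrow\int d\pi(S)\;e^{{\rm tr}\,\nu(S-\mu/N)}.\tag{6.2}$$

The convergence is locally uniform in complex $\nu$, since the functions are entire and locally bounded. Replacing $S-\mu/N$ by ${\rm sgn}\,S$ changes the exponent by at most $C\|\nu\|/N$ and turns the integral into $I_p(\nu)$. Every sequence of volumes has such a subsequence, so both estimates in (c) follow.

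For a singlet mass $m$ in phase $p$, the effective partition function is thus

$$\frac{Z\big(m1+\nu/(NV)\big)}{Z(m1)}=e^{O(\|\nu\|/N)}\int_{O(n)}dO\;e^{{\rm tr}(O\,{\rm diag}(1_p,-1_{n-p})\,O^T\nu)}\qquad(L\to\infty),\tag{6.3}$$

with $\nu$ real and $dO$ the normalized Haar measure.

**Part (d).** The subgradients of a finite convex function are upper semicontinuous. For small $s>0$, all subgradients at $\mu_s=t1+sh$ therefore have trace within $1/2$ of $2p-n$, and the argument for (c) applies at $\mu_s$.

For almost every such $s$, (5.5) gives $dP(\mu_s)/ds={\rm tr}\,hS$, with $S$ within $C/N$ of $\mathcal G_p(\mu_s)$. On that orbit ${\rm tr}\,hS$ equals $\sum_{f\le p}h_f-\sum_{f>p}h_f$. Integrating over $s$ gives (2.8) and completes the proof of the theorem. $\square$

**Odd number of flavors.** By (3.1), $Z(-M)=Z(M)$. For odd $n$ the middle transition in (2.9) therefore lies exactly at $m=0$. The parity-odd singlet condensate jumps there from $-1+O(1/N)$ to $1+O(1/N)$, so parity is spontaneously broken.

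**The Chern–Simons term.** A Chern–Simons term is induced by massive spectator flavors [24]. Take $n$ massless flavors and $r$ flavors of mass $w/N$, with $w>0$ fixed, $0\le r<n$ and $n-r$ even. Relative to massless flavors, the spectators contribute the phase

$$\exp\Big[-ir\sum_k\arctan\frac{w}{N\lambda_k}\Big],$$

which is a regularized spectral asymmetry and plays the role of the level $r/2$.

Apply the theorem with $n+r$ flavors. For the spectators $\mu_f+\gamma\rho_f$ is positive. For the $j$-th massless flavor it equals $\gamma(n-r+1-2j)/2$. All these numbers are at least $\gamma/2$ in absolute value, so for large $N$ the theory is in phase $(n+r)/2$. By (c), the finite volume partition function of the massless flavors is, up to $O(1/N)$, the integral over

$$\frac{O(n)}{O(\frac n2-\frac r2)\times O(\frac n2+\frac r2)}.\tag{6.4}$$

This is the pattern of [7, 9] at level $r/2$.

## 7. Sum rules

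Let $n\ge2$, let the singlet mass $m$ be in phase $p$, and put $\zeta_k=NV(i\lambda_k+m)$. Write $\langle\cdot\rangle_m$ for the normalized average with the weight in (2.2). For diagonal $\nu$,

$$R_L(\nu)=\Big\langle\prod_{f,k}\Big(1+\frac{\nu_f}{\zeta_k}\Big)\Big\rangle_m.\tag{7.1}$$

By the complex estimate in (c) and Cauchy's formula, each Taylor coefficient of (7.1) agrees with that of $I_p$ up to $O(1/N)$ as $L\to\infty$. This proves the sum rules generated by (7.1) to every order. We compute the first ones.

With $q=2p-n$, invariance gives

$$\int_{\mathcal G_p}dS\,{\rm tr}\,\nu S=\frac qn\,{\rm tr}\,\nu,\qquad\int_{\mathcal G_p}dS\,({\rm tr}\,\nu S)^2=\alpha\,{\rm tr}\,\nu^2+\alpha'({\rm tr}\,\nu)^2.$$

Setting $\nu=1$ gives $q^2=\alpha n+\alpha'n^2$. Summing over an orthonormal basis of symmetric matrices gives $n=\alpha D+\alpha'n$. Solving these equations and comparing with (7.1), we find, up to $O(1/N)$,

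$$\Big\langle\sum_k\frac1{\zeta_k}\Big\rangle_m=\frac{2p-n}{n},\qquad\Big\langle\sum_k\frac1{\zeta_k^2}\Big\rangle_m=-\frac{8p(n-p)}{n(n-1)(n+2)},\tag{7.2}$$

$$\Big\langle\Big(\sum_k\frac1{\zeta_k}\Big)^2\Big\rangle_m=\frac{(2p-n)^2}{n^2}-\frac{8p(n-p)}{n^2(n-1)(n+2)}.\tag{7.3}$$

These have the form found for the unitary class in zero dimensions in [9].

For $m=0$ and $n=2N_f$ the weight is invariant under $T\to-T$. The positive eigenvalues then supply half of the second sum in (7.2), so

$$\Big\langle\sum_{\lambda_k>0}\frac1{(NV\lambda_k)^2}\Big\rangle_0=\frac{N_f}{(2N_f-1)(N_f+1)}+O(1/N).\tag{7.4}$$

This is the sum rule of [4], now with the thermodynamic limit of a three-dimensional system taken first.

## 8. Conclusion

We have derived the finite volume partition function of the symplectic class from a local three-dimensional model, and have proved the flavor symmetry breaking that the zero-dimensional derivation assumes. The coset of [4] describes the middle one of $n+1$ phases, separated by first-order transitions.

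The phases are split by the zero-point free energy

$$\gamma\,p(n-p)=\frac\gamma4\big[n^2-({\rm tr}\,S)^2\big].$$

A squared trace, of the kind introduced by hand in [9, 10], is thus generated by the fluctuations themselves. Its coefficient is the explicit integral (2.3), and it acts at the relative order $1/N$ anticipated in [8].

The result has three limitations. First, the links are Gaussian, and there is neither a Yang–Mills action nor a free Dirac kinetic term. The model shares its symmetries with adjoint QCD, but we do not prove that the continuum gauge theory has this phase diagram. Second, $N$ must be even, because we use the positivity of (3.1). Third, the condensate is determined up to $O(1/N)$. The jumps in (b) and the symmetry breaking in (d) occur at fixed $N$. We have not excluded further jumps of size $O(1/N)$, or a splitting of that size inside the two blocks of the condensate.

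## References

[1] T. Banks and A. Casher, Nucl. Phys. B169 (1980) 103.

[2] H. Leutwyler and A. Smilga, Phys. Rev. D46 (1992) 5607.

[3] J. J. M. Verbaarschot and I. Zahed, Phys. Rev. Lett. 73 (1994) 2288.

[4] U. Magnea, *Three-dimensional QCD in the adjoint representation and random matrix theory*, hep-th/9912207.

[5] T. Nagao and S. M. Nishigaki, *Massive random matrix ensembles at β = 1 & 4: QCD in three dimensions*, hep-th/0005077.

[6] R. J. Szabo, *Finite volume gauge theory partition functions in three dimensions*, hep-th/0504202.

[7] Z. Komargodski and N. Seiberg, *A symmetry breaking scenario for QCD₃*, JHEP 01 (2018) 109.

[8] A. Armoni, T. T. Dumitrescu, G. Festuccia and Z. Komargodski, *Metastable vacua in large-N QCD₃*, arXiv:1905.01797.

[9] T. Kanazawa, M. Kieburg and J. J. M. Verbaarschot, *Random matrix approach to three-dimensional QCD with a Chern–Simons term*, arXiv:1904.03274.

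[10] T. Kanazawa, M. Kieburg and J. J. M. Verbaarschot, *Cascade of phase transitions in a planar Dirac material*, arXiv:2102.09089.

[11] I. F. Herbut and M. Schneider, *Majorana quasiparticles, mass hierarchies, and the phase diagram of the Gross–Neveu model in D = 2+1*, arXiv:2611.26872.

[12] C. Vafa and E. Witten, Nucl. Phys. B234 (1984) 173.

[13] M. Salmhofer and E. Seiler, Commun. Math. Phys. 139 (1991) 395.

[14] Y. Goto and T. Koma, *Nambu–Goldstone modes in a lattice Nambu–Jona-Lasinio model with multi flavor symmetries*, arXiv:2310.15922.

[15] F. Wegner, Phys. Rev. B19 (1979) 783.

[16] M. Shcherbina and T. Shcherbina, *Transfer operator approach to 1d random band matrices*, arXiv:1905.08252.

[17] A. V. Andreev and B. L. Altshuler, Phys. Rev. Lett. 75 (1995) 902.

[18] A. Kamenev and M. Mézard, *Level correlations in disordered metals: the replica σ-model*, cond-mat/9903001.

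[19] M. Biskup, L. Chayes and S. A. Kivelson, *Order by disorder, without order, in a two-dimensional spin system with O(2) symmetry*, math-ph/0310001.

[20] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. 50 (1976) 79.

[21] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. 62 (1978) 1.

[22] M. Biskup and L. Chayes, Commun. Math. Phys. 238 (2003) 53.

[23] Z. Šidák, J. Amer. Statist. Assoc. 62 (1967) 626.

[24] A. N. Redlich, Phys. Rev. Lett. 52 (1984) 18.
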